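\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\dt}{\partial_t}
\newcommand{\ub}{\overline u}
\newcommand{\Bb}{\overline B}
\newcommand{\Gb}{\overline G}
\newcommand{\tu}{\widetilde u}
\newcommand{\tv}{\widetilde v}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The non-resistive limit with an insulating wall]{The non-resistive limit for viscous MHD flows with an insulating wall}
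\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing resistivity limit, at fixed viscosity, for the incompressible MHD equations in a smooth bounded three-dimensional domain surrounded by an insulator. The velocity satisfies no-slip or Navier conditions. We prove that strong solutions exist for a time independent of the resistivity $\eta$, and that they converge at the rate $\eta^{1/4}$ as long as the limit solution stays regular. A current sheet forms at the wall, and this makes the rate optimal. The Navier condition does not survive the limit: it acquires a term equal to the Lorentz force on the sheet. The proofs rely on resolvent estimates and on a maximum principle in conormal spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^3$ be a smooth, bounded, connected open set and let $\Om'=\R^3\setminus\overline\Om$. The equations of magnetohydrodynamics (MHD) for a viscous fluid which fills $\Om$ and is surrounded by an insulator are
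\begin{equation}\label{momentum}
\dt u+u\cdot\nabla u-\Delta u+\nabla p=B\cdot\nabla B,\qquad \dive u=0\qquad\text{in }\Om,
\end{equation}
together with
\begin{equation}\label{maxwell}
\begin{gathered}
\dt B+\curl E=0,\qquad \dive B=0\qquad\text{in }\R^3,\\
E=\eta\curl B-u\times B\quad\text{in }\Om,\qquad \curl B=0\quad\text{in }\Om'.
\end{gathered}
\end{equation}
Here $u$ is the velocity, $p$ the total pressure, $B$ and $E$ the magnetic and electric fields, and $\eta>0$ the resistivity. The viscosity is normalized to $1$. The field $B(t)$ belongs to $H^1(\R^3)$, so it has no jump across the wall. On $\bd$ we impose either the no-slip condition
\begin{equation}\label{noslip}
u=0,
\end{equation}
or the Navier conditions with friction coefficient $\beta\geq0$,
\begin{equation}\label{navier}
u\cdot n=0,\qquad [2D(u)n+\beta u]_{tan}=0,
\end{equation}
where $n$ is the exterior normal and $D(u)$ the symmetric part of $\nabla u$.

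This is the usual setting of dynamo theory. The matching with an exterior curl-free field is a nonlocal boundary condition for $B$, and it lets the field lines cross the wall. For fixed $\eta$, the analysis of such transmission problems goes back to \cite{LS}; see also \cite{KU,BSW}.

For $\eta=0$, the induction equation in $\Om$ reduces to
\begin{equation*}
\dt B+u\cdot\nabla B=B\cdot\nabla u,
\end{equation*}
which accepts no boundary condition. The interior and exterior fields then have no reason to match, and for small $\eta$ one expects a magnetic boundary layer of amplitude one. We ask whether strong solutions exist up to a time independent of $\eta$ in spite of this layer, and what their limit is.

In the whole space, local existence for the non-resistive system follows from Sobolev estimates that make no use of the resistivity, see \cite{FMRR}. In the presence of a wall, the closest result we know is due to S. Wang and Z. Xin \cite{WX}. For a flat wall on which $u=B=0$, so that no flux crosses it, they prove that weak solutions converge in $L^2$ as $\eta\to0$. For compressible fluids, we refer to \cite{JZ} in dimension one and to \cite{GWX} for the limit of vanishing vertical resistivity in a half-space.

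A related question is the simultaneous vanishing of viscosity and resistivity with slip walls. Uniform bounds were obtained for flat walls in \cite{XXW}, and in \cite{DXX} with a local version of the insulating condition. Curved perfectly conducting walls were treated in \cite{DL}, by the conormal method that Masmoudi and Rousset \cite{MR} developed for the Navier--Stokes equations. In these works $\nabla B$ remains bounded, which is not the case here. Magnetic layers at an insulating wall have long been studied by formal asymptotics, see \cite{St,GP}. To the best of our knowledge, neither a uniform time of existence nor the limit $\eta\to0$ had been established for \eqref{momentum}--\eqref{maxwell}.

We answer both questions in an arbitrary smooth bounded domain, with no smallness assumption and no condition on the sign of $B\cdot n$. In the no-slip case the limit is the expected one. In the slip case it is not. If $B^{int}$ and $B^{ext}$ denote the two traces of the limit field, then \eqref{navier} must be replaced by
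\begin{equation}\label{effective}
u\cdot n=0,\qquad [2D(u)n+\beta u]_{tan}=(B\cdot n)\,(B^{ext}-B^{int}).
\end{equation}
Accordingly, we call \emph{non-resistive problem} the system \eqref{momentum}--\eqref{maxwell} with $\eta=0$, in which $B$ may jump across $\bd$, supplemented with \eqref{noslip} or \eqref{effective}.

We now state our results. The conormal spaces $H^m_{co}$ and $W^{1,\infty}_{co}$ measure regularity by means of vector fields tangent to $\bd$. They are defined in Section \ref{sec:conormal}, where we also define regular solutions of the non-resistive problem. We say that $(u_0,B_0)$ is \emph{admissible} if:
\begin{itemize}
\item $u_0\in C^\infty(\overline\Om)$ is divergence free and satisfies the chosen boundary condition, \eqref{noslip} or \eqref{navier};
\item $B_0\in H^1(\R^3)$ is divergence free, $\curl B_0=0$ in $\Om'$, and $B_0\in H^k(\R^3\setminus\bd)$ for all $k$.
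\end{itemize}
No compatibility condition of higher order is required. We fix admissible data and denote by $(u^\eta,B^\eta)$ the corresponding strong solution.

\begin{theorem}[uniform time of existence]\label{thm:uniform}
There exists $T>0$ such that $(u^\eta,B^\eta)$ exists on $[0,T]$ for all $0<\eta\leq1$. For every $m$, the fields $u^\eta$, $\nabla u^\eta$ and $B^\eta$ are bounded in $L^\infty(0,T;H^m_{co}\cap W^{1,\infty}_{co})$ independently of $\eta$. In particular, the velocity is uniformly Lipschitz.
\end{theorem}

For small $\eta$, the time $T$ can be taken as close as we wish to the lifespan of the limit.

\begin{theorem}[convergence]\label{thm:conv}
The non-resistive problem with data $(u_0,B_0)$ has a unique regular solution $(\ub,\Bb)$ on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $(\ub,\nabla\ub,\Bb)$ is unbounded in $W^{1,\infty}_{co}$ on $[0,T^*)$.

For every $T<T^*$ there exist $\eta_0>0$ and $C$ such that, for $0<\eta\leq\eta_0$, the solution $(u^\eta,B^\eta)$ exists on $[0,T]$, satisfies the bounds of Theorem \ref{thm:uniform}, and
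\begin{multline}\label{rate}
\sup_{[0,T]}\bigl(\|u^\eta-\ub\|^2_{L^2(\Om)}+\|B^\eta-\Bb\|^2_{L^2(\R^3)}\bigr)\\
+\int_0^T\bigl(\|\nabla(u^\eta-\ub)\|^2_{L^2(\Om)}+\eta\|\curl B^\eta\|^2_{L^2(\Om)}\bigr)\,dt\leq C\sqrt\eta .
\end{multline}
\end{theorem}

Our last result describes what happens at the wall.

\begin{theorem}[current sheet]\label{thm:sheet}
The fields $\nabla\ub$ and $\Bb|_\Om$ extend continuously to $[0,T^*)\times\overline\Om$. Let $j=\Bb^{ext}-\Bb^{int}$.
\begin{enumerate}
\item[a)] In the slip case, \eqref{effective} holds at every point of $[0,T^*)\times\bd$.
\item[b)] If $T<T^*$ and $j\not\equiv0$ on $[0,T]\times\bd$, then there exists $c>0$ such that, for small $\eta$,
\begin{equation*}
\int_0^T\|B^\eta-\Bb\|^2_{L^2(\Om)}\,dt\geq c\sqrt\eta,\qquad
\eta\int_0^T\|\curl B^\eta\|^2_{L^2(\Om)}\,dt\geq c\sqrt\eta .
\end{equation*}
\item[c)] In the no-slip case, $j=-t\,(B_0\cdot n)\partial_nu_0+o(t)$ as $t\to0$. In the slip case, for every $\beta\geq0$ there are admissible data in the unit ball such that $(\Bb\cdot n)j\not\equiv0$ for all small $t>0$. For these data, $\ub$ violates \eqref{navier}.
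\end{enumerate}
\end{theorem}

The plan of the paper is as follows. Section 2 contains the weak formulation and the theory for fixed $\eta$. In Section 3 we introduce the conormal spaces and the quantity that controls the solution. In Section 4 we prove resolvent estimates which apply both to the Stokes operator and to the magnetic diffusion operator. The \textit{a priori} estimates are derived in Section 5, and the three theorems are proved in Section 6. Section 7 is a short comment on what remains open.

\section{Notation and preliminary results}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. They are taken over $\Om$ for quantities attached to the velocity and over $\R^3$ for those attached to the magnetic field. We set $(\nabla u)_{kl}=\partial_lu_k$ and take the divergence of a matrix row by row.

Let $r>0$ be small and $U=\{x\ ;\ d(x,\bd)<r\}$. Choose $\rho\in C^\infty(\R^3)$, negative in $\Om$, positive in $\Om'$ and constant near infinity, such that $|\rho|=d(\cdot,\bd)$ in $U$ and $|\rho|\geq r$ outside $U$. We define on all of $\R^3$
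\begin{equation*}
n=\nabla\rho,\qquad \partial_n=n\cdot\nabla,\qquad w_{tan}=|n|^2w-(w\cdot n)n .
\end{equation*}
In $U$ we have $|n|=1$ and $\partial_nn=0$, and $\sigma(x)=x-2\rho(x)n(x)$ is a smooth involution which exchanges the two sides of $\bd$. We fix $\chi\in C_0^\infty((-r,r))$ with values in $[0,1]$ and equal to $1$ on $[-r/2,r/2]$.

Let $V$ be the space of divergence free fields $v\in H^1(\Om)$ such that $v=0$ on $\bd$ in the no-slip case, and $v\cdot n=0$ on $\bd$ in the slip case. For $u,v\in V$ we set
\begin{equation*}
\Lambda v=(v,\nabla v),\qquad a(u,v)=2\int_\Om D(u):D(v)+\beta\int_\bd u\cdot v ,
\end{equation*}
with $\beta=0$ in the no-slip case. Korn's inequality gives $\|\Lambda v\|^2\leq C(a(v,v)+\|v\|^2)$. We extend $v\in V$ to $\tv\in H^1(\R^3)$ by setting $\tv=\chi(\rho)\,v\circ\sigma$ in $\Om'$. This extension is compactly supported and tangent to $\bd$.

For the magnetic field we use the space
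\begin{equation*}
W=\{\varphi\in L^2(\R^3)\ ;\ \curl\varphi\in L^2(\R^3),\ \curl\varphi=0\text{ in }\Om'\}.
\end{equation*}
As usual, $E$ is eliminated from \eqref{maxwell} by requiring that
\begin{equation*}
\frac d{dt}(B,\varphi)+\int_\Om(\eta\curl B-u\times B)\cdot\curl\varphi=0\qquad\text{for all }\varphi\in W .
\end{equation*}

We now rewrite the nonlinear terms. Let
\begin{equation*}
N(u,B)=B\cdot\nabla\tu-\tu\cdot\nabla B-B\dive\tu,\qquad M(B)=B\otimes B-\tfrac12|B|^2I .
\end{equation*}
If $B\in H^1(\R^3)$ is divergence free, then $N(u,B)=\curl(\tu\times B)$ and $\dive M(B)=\curl B\times B$. Hence, if in addition $B\in W$,
\begin{equation*}
\int_\Om(u\times B)\cdot\curl\varphi=(N(u,B),\varphi),\qquad
(B\cdot\nabla B,v)=-\int_{\R^3}M(B):\nabla\tv .
\end{equation*}
Using $\sigma$ to bring the integral over $\Om'$ back to $\Om$, we can write
\begin{equation*}
\int_\Om u\otimes u:\nabla v-\int_{\R^3}M(B):\nabla\tv=(S(u,B),\Lambda v).
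\end{equation*}
The components of $S(u,B)$ are quadratic forms in $u$, $B$ and $B\circ\sigma$ with smooth coefficients, and those involving $B\circ\sigma$ are supported in $U$. Allowing for external forces $f$ and $g$, our system becomes
\begin{align}
(\dt u,v)+a(u,v)&=(S(u,B),\Lambda v)+(f,v),&&v\in V,\label{wu}\\
(\dt B,\varphi)+\eta(\curl B,\curl\varphi)&=(N(u,B)+g,\varphi),&&\varphi\in W.\label{wB}
\end{align}

For fixed $\eta$ this is a system of Navier--Stokes type. We recall what we need about it.

\begin{lemma}\label{lem:local}
Let $\eta>0$, let $f$ and $g$ be smooth, and let $g$ be divergence free with compact support. For admissible data, \eqref{wu}--\eqref{wB} has a unique maximal strong solution, which is continuous in time with values in $H^1(\Om)\times H^1(\R^3)$, and $\dive B=0$. For $t>0$ it is smooth in time with values in $H^k(\Om)\times H^k(\R^3\setminus\bd)$ for every $k$. An $L^\infty$ bound for $(u,B)$ on a finite time interval gives an $\eta$-dependent bound for $(u,B)$ in $L^\infty_tH^1\cap L^2_tH^2\cap H^1_tL^2$, where $H^2$ is understood on each side of $\bd$, and the solution can then be continued.
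\end{lemma}

\begin{proof}
The space $W$ contains the gradients of $H^1(\R^3)$ functions, so \eqref{wB} preserves the condition $\dive B=0$. The two bilinear forms define nonnegative self-adjoint operators, and both gain two derivatives in the Sobolev scale. For the Stokes operator, see \cite{Te,SS}. For the magnetic operator, suppose that $B\in W$ is divergence free and that $(\curl B,\curl\varphi)=(h,\varphi)$ for all $\varphi\in W$. Then $J=\curl B$ satisfies $\curl J=h$ and $\dive J=0$ in $\Om$, and $J\cdot n=0$ on $\bd$. If $h\in H^k(\Om)$ then $J\in H^{k+1}(\Om)$ by the classical div-curl estimate, and the Biot--Savart law gives $B\in H^{k+2}(\R^3\setminus\bd)$.

With $w=(u,B)$, the terms $B\cdot\nabla B-u\cdot\nabla u$ and $N(u,B)$ are bounded in $L^2$ by $C\|w\|_{H^1}^{3/2}\|w\|_{H^2}^{1/2}$ and also by $C\|w\|_{L^\infty}\|w\|_{H^1}$. The theory of strong solutions of the Navier--Stokes equations therefore applies without change, see \cite{LS,ST,Te}.
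\end{proof}

\section{Conormal spaces}\label{sec:conormal}

We work with the six vector fields
\begin{equation*}
Z_i=n\times e_i,\qquad Z_{3+i}=\rho\,e_i,\qquad i=1,2,3,
\end{equation*}
which we identify with derivations. They are tangent to $\bd$, and every field $w$ satisfies
\begin{equation}\label{decomp}
(|n|^2+\rho^2)\,w=\sum_{i=1}^3(w\times n)_iZ_i+\sum_{i=1}^3\Bigl(\frac{w\cdot n}\rho\,n_i+\rho w_i\Bigr)Z_{3+i}.
\end{equation}
Thus any tangent field which is smooth with bounded derivatives is a combination of the $Z_i$ with coefficients of the same kind. This applies to the commutators $[Z_i,Z_l]$ and to the fields $T_k=\partial_k-n_k\partial_n$.

For a word $\alpha=(i_1,\dots,i_k)$ of length $|\alpha|=k$, let $Z^\alpha=Z_{i_1}\cdots Z_{i_k}$. The norms of $H^m_{co}$ and $W^{m,\infty}_{co}$ are
\begin{equation*}
\|f\|_m^2=\sum_{|\alpha|\leq m}\|Z^\alpha f\|^2,\qquad |f|_m=\sum_{|\alpha|\leq m}\|Z^\alpha f\|_{L^\infty}.
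\end{equation*}
Derivatives are computed away from $\bd$, and a second subscript indicates the domain when needed. We denote by $P_k$ any operator $\sum_{|\alpha|\leq k}c_\alpha Z^\alpha$ whose matrix coefficients are smooth with bounded derivatives, and we set $P_{-1}=0$. Integration by parts with respect to $Z_i$ produces no boundary term.

\begin{lemma}\label{lem:calc}
The following inequalities hold on $\Om$ and on $\R^3$, unless another domain is specified.
\begin{enumerate}
\item[a)] $\|Z^\alpha f\,Z^{\alpha'}g\|\leq C(|f|_0\|g\|_m+\|f\|_m|g|_0)$ for $|\alpha|+|\alpha'|\leq m$.
\item[b)] $\|f\|_k\leq C\|f\|^{1-k/m}\|f\|_m^{k/m}$ for $0<k<m$.
\item[c)] On $\Om$, $|f|_0^2\leq C\|f\|_2(\|f\|_2+\|\nabla f\|_2)$.
\item[d)] If $v\in V$, then $\tv=\sum_i\widehat v_iZ_i$ with
\begin{equation*}
\|\widehat v_i\|_m+\|(\tv,\nabla\tv)\|_m\leq C\|\Lambda v\|_m,\qquad |\widehat v_i|_m+|(\tv,\nabla\tv)|_m\leq C|\Lambda v|_m .
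\end{equation*}
Moreover, $|\widehat v_i|_{1,\Om}\leq C(|v|_1+|\nabla(v\cdot n)|_1)$.
\item[e)] If $\dive B=0$ and $\curl B=0$ in $\Om'$, then $\|B\|_{H^m(\Om')}\leq C\|B\|_{m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item a) is the conormal Gagliardo--Nirenberg inequality, see \cite{Gu} and \cite[Lemma 8]{MR}, applied on each side of $\bd$. An integration by parts gives $\|f\|_k^2\leq C\|f\|_{k-1}\|f\|_{k+1}$, which implies b). For c), we localize, flatten the boundary, and use the embedding $H^2(\R^2)\subset L^\infty$ together with
\begin{equation*}
\|f(\cdot,x_3)\|^2_{H^2(\R^2)}\leq2\int\|f(\cdot,z)\|_{H^2(\R^2)}\|\partial_3f(\cdot,z)\|_{H^2(\R^2)}\,dz .
\end{equation*}

To prove d), note that $\sigma$ maps tangent fields to tangent fields, which gives the bounds for $\tv$ and $\nabla\tv$. In the decomposition \eqref{decomp} of $\tv$, the only singular coefficient is $(\tv\cdot n)/\rho$. It is handled by the Hardy inequalities of \cite[Section 3]{BILN}: if $f$ vanishes on $\bd$, then
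\begin{equation*}
\|f/\rho\|_m\leq C(\|f\|_m+\|\partial_nf\|_m),\qquad |f/\rho|_m\leq C(|f|_m+|\partial_nf|_m).
\end{equation*}

Finally, in $U\cap\Om'$ the relations $\dive B=0$ and $\curl B=0$ express $n\cdot\partial_nB$ and $n\times\partial_nB$ in terms of the $T_kB$. Hence $\nabla B=P_1B$ in $\Om'$, and e) follows by induction.
\end{proof}

Inside the boundary layer, neither $B$ nor $\nabla u$ is expected to converge uniformly. Their variations cancel, however, in the combination
\begin{equation*}
\Gamma=\nabla u+(B\cdot n)\,B_{tan}\otimes n .
\end{equation*}
This quantity plays the part of the effective viscous flux for compressible fluids \cite{Ho}. A related structure in the normal direction was used for non-resistive MHD in \cite{TW}. Since $B_{tan}\cdot n=0$, we have
\begin{equation}\label{gammaid}
B\cdot\nabla u=\Gamma B-(B\cdot n)^2B_{tan},\qquad \nabla(u\cdot n)=\Gamma^tn+(\nabla n)^tu .
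\end{equation}
We set $G=(u,\Gamma)$ and
\begin{gather*}
Q=|G|_{1,\Om}+|B|_{1,\Om'},\\
L_m=|\Lambda u|_1+|B|_1+\|\Lambda u\|_m+\|B\|_m+\|\nabla G\|_m .
\end{gather*}
We will show that $Q$ controls all the $L_m$, and that $Q$ passes to the limit.

A \emph{regular solution} of the non-resistive problem on $[0,T]$ is a pair $(\ub,\Bb)$ with the following properties. It satisfies \eqref{wu}--\eqref{wB} with $\eta=0$ and $f=g=0$. For all $t$ we have $\ub(t)\in V$, $\dive\Bb=0$ in $\R^3$ and $\curl\Bb=0$ in $\Om'$. Finally, for every $m$,
\begin{equation}\label{class}
\|L_m\|_{L^\infty(0,T)}+\|\dt\ub\|_{L^\infty(0,T;H^m_{co})}+\|\dt\Bb\|_{L^4(0,T;H^m_{co})}<\infty .
\end{equation}
For such a pair we still have $N(\ub,\Bb)=\curl(\widetilde{\ub}\times\Bb)$ in $\R^3$, because $\widetilde{\ub}$ is Lipschitz and tangent to $\bd$. Also, since $\dive M(\Bb)=0$ in $\Om'$,
\begin{equation*}
-\int_{\R^3}M(\Bb):\nabla\tv=-\int_\Om\Bb\otimes\Bb:\nabla v+\int_\bd(\Bb^{ext}\cdot n)(\Bb^{ext}\cdot v).
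\end{equation*}
So the definition does not depend on the extension. In the slip case, \eqref{wu} is the weak form of \eqref{momentum} and \eqref{effective}.

\section{Resolvent estimates in conormal spaces}

We treat two situations at once. In the first, $\cV=V$, and $\Lambda$ and $a$ are as above. In the second, $\cV=W$, $\Lambda=\curl$ and $a(w,\varphi)=(\curl w,\curl\varphi)$. Since $\int_\bd u\cdot v=\int_\Om\dive((u\cdot v)n)$, in both cases $a(w,\varphi)=(\cA\Lambda w,\Lambda\varphi)$ for a smooth symmetric matrix $\cA$. Let $\cH$ be the closure of $\cV$ in $L^2$, let $\Pi$ be the orthogonal projection on $\cH$, and let $A$ be the self-adjoint operator on $\cH$ defined by $a$. Outside this section, $\Lambda$ and $a$ always refer to the velocity, and $\cH$ and $\Pi$ to the magnetic field.

The operators $Z_i$ do not preserve $\cV$, so we replace them by Lie derivatives. Let $\Phi_s$ be the flow of $Z_i$, and put
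\begin{equation*}
U_sv=(\det\nabla\Phi_s)(\nabla\Phi_s)^{-1}\,v\circ\Phi_s\quad\text{on }V,\qquad
U_s\varphi=(\nabla\Phi_s)^t\,\varphi\circ\Phi_s\quad\text{on }W.
\end{equation*}
The flow preserves $\Om$ and $\Om'$. The first transformation preserves divergence free fields and both boundary conditions in $V$. The second is the pull-back of $1$-forms, and so preserves the condition $\curl\varphi=0$ in $\Om'$. Hence $U_s$ is a group of isomorphisms of $\cV$.

In both cases $U_sw$ and $\Lambda U_sw$ are obtained by multiplying $w\circ\Phi_s$ and $(\Lambda w)\circ\Phi_s$ by smooth matrices, equal to the identity when $s=0$. The generator $D_i$ of the group therefore satisfies
\begin{equation}\label{lie}
D_iw=Z_iw+P_0w,\qquad \Lambda D_iw=Z_i\Lambda w+P_0\Lambda w .
\end{equation}

Let $\Sigma=\{\lambda\in\mathbb C\ ;\ |\lambda|\geq1,\ |\arg\lambda|\leq3\pi/4\}$. The next estimate is uniform in $\lambda$. Uniform conormal bounds for $1-\alpha\Delta$ with Navier conditions were proved, by a different argument, in \cite[Section 4]{BILN}.

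\begin{proposition}\label{prop:res}
Let $m\geq0$, $\lambda\in\Sigma$ and $g,S\in H^m_{co}$. The solution $w=\cR(\lambda)(g,S)\in\cV$ of
\begin{equation}\label{res}
\lambda(w,\varphi)+a(w,\varphi)=(g,\varphi)+(S,\Lambda\varphi),\qquad\varphi\in\cV,
\end{equation}
satisfies
\begin{equation*}
|\lambda|^{1/2}\|w\|_m+\|\Lambda w\|_m\leq C\bigl(|\lambda|^{-1/2}\|g\|_m+\|S\|_m\bigr),
\end{equation*}
with $C$ independent of $\lambda$. Moreover, $\Pi$ is bounded on $H^m_{co}$.
\end{proposition}

\begin{proof}
For $\lambda\in\Sigma$ we have
\begin{equation*}
\bigl|\lambda\|w\|^2+a(w,w)\bigr|\geq c\bigl(|\lambda|\,\|w\|^2+\|\Lambda w\|^2\bigr),
\end{equation*}
so the case $m=0$ follows from the Lax--Milgram lemma.

Assume the estimate at order $m$, and let $g,S\in H^{m+1}_{co}$. Take $U_{-s}\varphi$ as a test function in \eqref{res} and change variables. This gives
\begin{equation*}
\lambda(p_sU_sw,\varphi)+(\cA_s\Lambda U_sw,\Lambda\varphi)=(q_s\,g\circ\Phi_s,\varphi)+(q'_s\,S\circ\Phi_s,\Lambda\varphi),
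\end{equation*}
where the matrices are smooth in $(s,x)$, with $p_0=q_0=q_0'=I$ and $\cA_0=\cA$. Hence $(U_sw-w)/s$ solves \eqref{res} with the data
\begin{equation*}
\frac{q_s\,g\circ\Phi_s-g}s+\lambda\,\frac{I-p_s}s\,U_sw,\qquad
\frac{q'_s\,S\circ\Phi_s-S}s+\frac{\cA-\cA_s}s\,\Lambda U_sw .
\end{equation*}
These converge in $L^2$ as $s\to0$. By the case $m=0$, we find that $D_iw\in\cV$ and
\begin{equation*}
D_iw=\cR(\lambda)\bigl(P_1g+\lambda P_0w,\ P_1S+P_0\Lambda w\bigr).
\end{equation*}
We apply the estimate of order $m$, first to $D_iw$ and then to $w$:
\begin{align*}
|\lambda|^{1/2}\|D_iw\|_m+\|\Lambda D_iw\|_m
&\leq C\bigl(|\lambda|^{-1/2}\|g\|_{m+1}+\|S\|_{m+1}+|\lambda|^{1/2}\|w\|_m+\|\Lambda w\|_m\bigr)\\
&\leq C\bigl(|\lambda|^{-1/2}\|g\|_{m+1}+\|S\|_{m+1}\bigr).
\end{align*}
In view of \eqref{lie}, this is the estimate of order $m+1$.

As $\lambda\to+\infty$, the field $\lambda\cR(\lambda)(g,0)=\lambda(\lambda+A)^{-1}\Pi g$ tends to $\Pi g$ in $L^2$, while its $H^m_{co}$ norm is at most $C\|g\|_m$. This proves the last assertion.
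\end{proof}

We turn these bounds into estimates for the evolution problem. We use de Simon's theorem \cite{dS}: if $-A_0$ generates a bounded analytic semigroup on a Hilbert space and $1<p<\infty$, then the solution of $w'+A_0w=g$, $w(0)=0$ satisfies $\|w'\|_{L^p(0,\infty)}\leq C\|g\|_{L^p(0,\infty)}$.

\begin{lemma}\label{lem:evol}
Let $0<t\leq T$, $0<\kappa\leq1$ and $g,S\in C^1([0,t];H^m_{co})$. Let $w$ solve
\begin{equation*}
(\dt w,\varphi)+\kappa\,a(w,\varphi)=(g,\varphi)+(S,\Lambda\varphi),\quad\varphi\in\cV,\qquad w(0)=0 .
\end{equation*}
The following bounds hold with constants independent of $t$ and $\kappa$.
\begin{enumerate}
\item[a)] If $S=0$ and $1<p<\infty$, then $\|\dt w\|_{L^p(0,t;H^m_{co})}\leq C\|g\|_{L^p(0,t;H^m_{co})}$.
\item[b)] If $\kappa=1$, then
\begin{gather*}
\int_0^t\|\Lambda w\|_m^2\,ds\leq C\int_0^t\bigl(\|g\|_m^2+\|S\|_m^2\bigr)\,ds,\\
\|w(t)\|_m\leq C\int_0^t\bigl(\|g\|_m+(t-s)^{-1/2}\|S\|_m\bigr)\,ds .
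\end{gather*}
\item[c)] If $\kappa=1$, $g(0)=0$, $S(0)=0$ and $1/2<\gamma<1$, then
\begin{gather*}
\|\dt w(t)\|_m\leq C\int_0^t\bigl(\|\dt g\|_m+(t-s)^{-1/2}\|\dt S\|_m\bigr)\,ds,\\
\|\dt w(t)\|_m\leq C\int_0^t\|\dt g\|_m\,ds+C\sup_{s<t}\frac{\|S(t)-S(s)\|_m}{(t-s)^\gamma}.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:res}, the operator $-(A+2)$ generates a bounded analytic semigroup on the Hilbert space $\cH\cap H^m_{co}$. Rescaling time shows that the constant in de Simon's theorem is the same for $\kappa(A+2)$ as for $A+2$. We apply the theorem to $e^{-2\kappa s}w(s)$, with source $e^{-2\kappa s}\Pi g(s)$, and obtain a).

Now let $\kappa=1$. Extend $g$ and $S$ by zero for $s>t$ and take the Laplace transform on the line $\operatorname{Re}\lambda=1$. Proposition \ref{prop:res} and Plancherel's theorem give the first bound in b). Next, we have
\begin{equation*}
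w(t)=\int_0^t\cE(t-s)(g(s),S(s))\,ds,\qquad \cE(\tau)=\frac1{2\pi i}\int e^{\lambda\tau}\cR(\lambda)\,d\lambda,
\end{equation*}
where the contour is the boundary of $\Sigma\cap\{|\lambda|\geq1/\tau\}$. Since
\begin{equation*}
\|\cR(\lambda)(g,S)\|_m\leq C(|\lambda|^{-1}\|g\|_m+|\lambda|^{-1/2}\|S\|_m),
\end{equation*}
we get, for $0<\tau\leq T$,
\begin{equation*}
\|\cE(\tau)(g,S)\|_m+\tau\|\cE'(\tau)(g,S)\|_m\leq C\bigl(\|g\|_m+\tau^{-1/2}\|S\|_m\bigr).
\end{equation*}
This gives the second bound in b).

Under the hypotheses of c) we have $\dt w(t)=\int_0^t\cE(t-s)(\dt g,\dt S)\,ds$, and the first bound follows. For the second, we integrate by parts:
\begin{equation*}
\int_0^t\cE(t-s)(0,\dt S(s))\,ds=\cE(t)(0,S(t))+\int_0^t\cE'(t-s)(0,S(s)-S(t))\,ds .
\end{equation*}
The last integral converges because $\gamma>1/2$.
\end{proof}

The final lemma of this section shows that, under uniform bounds, the norm appearing in $Q$ is controlled by the $L^2$ norm.

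\begin{lemma}\label{lem:comp}
For $k=1,2$, let $u_k\in V$ and let $B_k$ be divergence free and curl free in $\Om'$. Suppose that
\begin{equation*}
a(u_k,v)=(S(u_k,B_k),\Lambda v)+(h_k,v)\quad\text{for }v\in V,\qquad L_6(u_k,B_k)+\|h_k\|\leq K .
\end{equation*}
Then
\begin{equation*}
|G_1-G_2|_{1,\Om}+|B_1-B_2|_{1,\Om'}\leq C(K)\bigl(\|u_1-u_2\|+\|B_1-B_2\|\bigr)^{1/8}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $d=\|u_1-u_2\|+\|B_1-B_2\|$, so that $d\leq C(K)$. We subtract the two equations and take $v=u_1-u_2$. Since $\|S(u_1,B_1)-S(u_2,B_2)\|\leq Cd$, Korn's inequality gives $\|\Lambda(u_1-u_2)\|^2\leq Cd$. Hence $\|G_1-G_2\|\leq Cd^{1/2}$. By Lemma \ref{lem:calc} b) and c), $\|G_1-G_2\|_3\leq Cd^{1/4}$ and $|G_1-G_2|_1\leq Cd^{1/8}$. By Lemma \ref{lem:calc} e) and b), $|B_1-B_2|_{1,\Om'}\leq C\|B_1-B_2\|_3\leq Cd^{1/2}$.
\end{proof}

\section{A priori estimates}

Admissible data do not in general produce solutions that are smooth at $t=0$. We therefore prove the estimates for a slightly forced problem whose solutions are.

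Let $f_0=\Delta u_0-u_0\cdot\nabla u_0+B_0\cdot\nabla B_0$. Extend $u_0\times B_0$ and $\curl B_0$ from $\overline\Om$ to fields $E_1,E_2\in C_0^\infty(\R^3)$, and let $g_0=\curl(E_1-\eta E_2)$. For $0<\delta\leq1$ and $t\geq0$, set $\theta(t)=\chi(t/\delta)$. We call \emph{approximate solution} the solution of \eqref{wu}--\eqref{wB} with data $(u_0,B_0)$ and
\begin{equation*}
f=-\theta f_0,\qquad g=-\theta g_0 .
\end{equation*}
These forces are chosen so that $(u_0,B_0)$ is a stationary solution as long as $\theta=1$. By Lemma \ref{lem:local}, the approximate solution is therefore smooth up to $t=0$ on each side of $\bd$. We also note that $\int|\theta'|\leq C$ and $\int\theta^2\leq C\delta$.

Throughout this section, $(u,B)$ is an approximate solution with $\eta,\delta\in(0,1]$, and we assume that
\begin{equation}\label{hyp}
Q(t)\leq K\qquad\text{for }0\leq t\leq T',
\end{equation}
where $T'\leq T$. Constants may depend on $\Om$, $\beta$, the data, $K$, $T$ and the order $m$. They never depend on $\eta$, $\delta$ or $T'$.

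We begin with the $L^\infty$ bounds, which we obtain by Bernstein's method.

\begin{lemma}\label{lem:max}
Under assumption \eqref{hyp}, we have $|B|_1+|\Lambda u|_1\leq C$ on $[0,T']$.
\end{lemma}

\begin{proof}
Let $\cL=\dt+u\cdot\nabla-\eta\Delta$. Taking $\varphi\in C_0^\infty(\Om)$ in \eqref{wB} and using \eqref{gammaid}, we find
\begin{equation}\label{eqB}
\cL B=\Gamma B-(B\cdot n)^2B_{tan}-\theta g_0\qquad\text{in }\Om .
\end{equation}
The cubic term has a good sign, because $B\cdot B_{tan}=|B\times n|^2$. Therefore
\begin{equation}\label{modB}
\cL|B|^2\leq-2\eta|\nabla B|^2+C(1+|B|^2).
\end{equation}
The field $B$ is continuous across $\bd$, and so are its tangential derivatives $Z_iB$. Thus $|B|+\sum_i|Z_iB|\leq CK$ on $\bd$, and the maximum principle gives $|B|_0\leq C$.

Next, let $Y=\sum_i|Z_iB|^2$. We have
\begin{equation*}
\cL Z_iB=Z_i\cL B+[u\cdot\nabla,Z_i]B-\eta[\Delta,Z_i]B .
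\end{equation*}
By \eqref{eqB}, the first term on the right is bounded by $C(1+\sqrt Y)$. The same is true of the second. Indeed, $u\cdot\nabla=\sum_l\widehat u_lZ_l$, and $|\widehat u_l|_{1,\Om}\leq C|G|_1$ by Lemma \ref{lem:calc} d) and \eqref{gammaid}. For the third term we claim that
\begin{equation}\label{claim}
\bigl|Z_iB\cdot[\Delta,Z_i]B\bigr|\leq C|\nabla B|\Bigl(|\nabla B|+\sum_l|\nabla Z_lB|\Bigr).
\end{equation}

For $i\geq4$, this follows from $|Z_iB|\leq|\rho|\,|\nabla B|$ and from the identity $\rho\,\partial_k\partial_lB=\partial_kZ_{3+l}B-n_k\partial_lB$. For $i\leq3$, the second order part of $[\Delta,Z_i]$ is $2\sum_{k,l}(\partial_kZ_i)_l\,\partial_k\partial_l$. We substitute $\partial_k=n_k\partial_n+T_k$. The terms which contain some $T_k$ are bounded by $C(|\nabla B|+\sum_l|\nabla Z_lB|)$. The coefficient of $\partial_n^2$ is $2n\cdot\partial_nZ_i=-2Z_i\cdot\partial_nn$, and it vanishes in $U$. Outside $U$, the derivative $\partial_n$ is itself a combination of the $Z_l$. This proves \eqref{claim}.

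It follows that
\begin{align*}
\cL Y&\leq C(1+Y)-2\eta\sum_l|\nabla Z_lB|^2+C\eta|\nabla B|\Bigl(|\nabla B|+\sum_l|\nabla Z_lB|\Bigr)\\
&\leq C(1+Y)+C_1\eta|\nabla B|^2 .
\end{align*}
The last term is absorbed by the dissipation in \eqref{modB}, so that
\begin{equation*}
\cL(Y+C_1|B|^2)\leq C(1+Y).
\end{equation*}
A second application of the maximum principle gives $|B|_1\leq C$. The bound for $\nabla u=\Gamma-(B\cdot n)B_{tan}\otimes n$ follows.
\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{prop:apriori}
Under assumption \eqref{hyp}, we have for every $m$
\begin{equation*}
\sup_{[0,T']}\bigl(L_m+\|\dt u\|_m\bigr)+\int_0^{T'}\bigl(\|\dt B\|_m^4+\eta\|\curl B\|^2\bigr)\,dt\leq C .
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $m\geq1$. We write $S$ and $N$ for $S(u,B)$ and $N(u,B)$, and $S_0$ and $N_0$ for their values at $t=0$. Lemma \ref{lem:max} and Lemma \ref{lem:calc} a), d) give
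\begin{equation}\label{tame}
\|S\|_m\leq C(\|u\|_m+\|B\|_m),\qquad \|N\|_{m-1}\leq C(\|\Lambda u\|_{m-1}+\|B\|_m).
\end{equation}
We will apply Lemma \ref{lem:evol} to two fields. The field $u-u_0$ solves the linear problem in $V$ with $\kappa=1$ and data $((1-\theta)f_0,\ S-S_0)$. The field $B-B_0$ solves it in $W$ with $\kappa=\eta$ and data $(N-N_0+(1-\theta)g_0,\ 0)$.

\subsection*{Step 1: conormal derivatives}
Let $|\alpha|=k\leq m$, and let $D^\alpha$ be the corresponding product of the Lie derivatives $D_i$ on $W$. We take $\varphi=(-1)^kD^\alpha D^\alpha B\in W$ in \eqref{wB}. Integrating by parts $k$ times and using \eqref{lie}, we obtain
\begin{multline}\label{energy}
(\dt D^\alpha B+P_{k-1}\dt B,\,D^\alpha B)+\eta(\curl D^\alpha B+P_{k-1}\curl B,\,\curl D^\alpha B)\\
=\bigl((Z^\alpha+P_{k-1})(N-\theta g_0),\,D^\alpha B\bigr).
\end{multline}

We claim that
\begin{equation}\label{commut}
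\|Z^\alpha N+\tu\cdot\nabla D^\alpha B\|\leq C(\|\Lambda u\|_m+\|B\|_m).
\end{equation}
For the part $B\cdot\nabla\tu-B\dive\tu$ of $N$, this is Lemma \ref{lem:calc} a). For the transport term, write $\tu\cdot\nabla=\sum_i\widehat u_iZ_i$. The difference $Z^\alpha(\widehat u_iZ_iB)-\widehat u_iZ_iD^\alpha B$ is a sum of a term $\widehat u_iP_kB$ and of terms
\begin{equation*}
Z^{\alpha'}(Z_l\widehat u_i)\,Z^{\alpha''}(Z_iB),\qquad|\alpha'|+|\alpha''|\leq m-1 .
\end{equation*}
By Lemma \ref{lem:calc} a), their norms are at most $C(|\widehat u_i|_1\|B\|_m+\|\widehat u_i\|_m|B|_1)$. Lemma \ref{lem:calc} d) and Lemma \ref{lem:max} then give \eqref{commut}. Moreover,
\begin{equation*}
|(\tu\cdot\nabla D^\alpha B,D^\alpha B)|=\frac12\Bigl|\int_{\R^3}\dive\tu\,|D^\alpha B|^2\Bigr|\leq C\|B\|_m^2 .
\end{equation*}

Relation \eqref{energy} now yields
\begin{multline*}
\frac d{dt}\|D^\alpha B\|^2+\eta\|\curl D^\alpha B\|^2\\
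\leq C\eta\|\curl B\|_{k-1}^2+C\bigl(1+\|\dt B\|_{m-1}^2+\|\Lambda u\|_m^2+\|B\|_m^2\bigr),
\end{multline*}
where the first term on the right is absent if $k=0$. By \eqref{lie}, the $D^\alpha$ define the same norms as the $Z^\alpha$. An induction on $k$ therefore removes this term, and
\begin{equation*}
\|B(t)\|_m^2+\eta\int_0^t\|\curl B\|_m^2\leq C+C\int_0^t\bigl(\|\dt B\|_{m-1}^2+\|\Lambda u\|_m^2+\|B\|_m^2\bigr).
\end{equation*}

Let $y=\|u\|_m+\|B\|_m$. By Lemma \ref{lem:evol} a), b) and \eqref{tame},
\begin{gather*}
\int_0^t\|\dt B\|_{m-1}^2\leq C+C\int_0^t\bigl(\|\Lambda u\|_m^2+y^2\bigr),\qquad
\int_0^t\|\Lambda u\|_m^2\leq C+C\int_0^ty^2,\\
\|u(t)\|_m\leq C+C\int_0^t(t-s)^{-1/2}y(s)\,ds .
\end{gather*}
Since $s^{-1/2}\in L^{4/3}(0,T)$, these bounds imply that $y^4(t)\leq C+C\int_0^ty^4$. The Gronwall lemma gives
\begin{equation}\label{step1}
\sup_{[0,T']}\bigl(\|u\|_m+\|B\|_m+\|S\|_m\bigr)+\eta\int_0^{T'}\|\curl B\|^2\leq C\qquad\text{for every }m .
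\end{equation}

\subsection*{Step 2: time derivatives}
We now have $\|N\|\leq C$, so $\dt B$ is bounded in $L^4(0,T';L^2)$ by Lemma \ref{lem:evol} a). Since $\|\dt S\|\leq C(\|\dt u\|+\|\dt B\|)$, the first bound in Lemma \ref{lem:evol} c), at order $0$, gives
\begin{equation*}
\|\dt u(t)\|\leq C+C\int_0^t(t-s)^{-1/2}\|\dt u(s)\|\,ds .
\end{equation*}
As before, we infer that $\|\dt u\|\leq C$. Thus $\dt S$ is bounded in $L^4(0,T';L^2)$, and $\|S(t)-S(s)\|\leq C|t-s|^{3/4}$. Interpolating with \eqref{step1} at order $4m$, we get
\begin{equation*}
\|S(t)-S(s)\|_m\leq C|t-s|^{9/16}.
\end{equation*}
Since $9/16>1/2$, the second bound in Lemma \ref{lem:evol} c) shows that $\|\dt u\|_m\leq C$.

At each time we have $u=\cR(1)(u-\dt u-\theta f_0,\,S)$, so Proposition \ref{prop:res} gives $\|\Lambda u\|_m\leq C$. Then $\|N\|_m\leq C$ by \eqref{tame}, and $\dt B$ is bounded in $L^4(0,T';H^m_{co})$ by Lemma \ref{lem:evol} a). All these bounds hold for every $m$.

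\subsection*{Step 3: the gradient of $G$}
The momentum equation can be written as
\begin{equation*}
\dive\cT=\dt u+\theta f_0,\qquad \cT=\nabla u+B\otimes B-u\otimes u-pI,
\end{equation*}
where we choose $p$ with zero mean. We first estimate the pressure. If $\nabla q=\dive F+h$ in $\Om$, then
\begin{equation}\label{necas}
\|q\|_m\leq C\Bigl(\|F\|_m+\|h\|_m+\Bigl|\int_\Om q\Bigr|\Bigr).
\end{equation}
For $m=0$ this is the inequality of Ne\v cas, see \cite{Te}. The general case follows by induction, because
\begin{equation*}
\nabla Z_iq=\dive(P_1F+P_0q)+P_1h+P_0F+P_0q,\qquad\Bigl|\int_\Om Z_iq\Bigr|\leq C\|q\| .
\end{equation*}
By \eqref{necas} and the previous steps, $\|\cT\|_m\leq C$ for every $m$.

Since $\partial_k=n_k\partial_n+T_k$, we have $\partial_n(\cT n)=\dive\cT+P_1\cT$. Hence $\|\nabla(\cT n)\|_m\leq C$. On the other hand, the following identities hold in $U\cap\Om$, the second one because $\dive u=0$:
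\begin{gather*}
\Gamma=\sum_kT_ku\otimes e_k+\bigl(\partial_nu+(B\cdot n)B_{tan}\bigr)\otimes n,\\
\partial_nu+(B\cdot n)B_{tan}=\bigl(\cT n+(u\cdot n)u\bigr)_{tan}-\Bigl(\sum_kT_ku_k\Bigr)n .
\end{gather*}
So near the boundary $\Gamma=P_0(\cT n)+P_0(u\otimes u)+P_1u$, and the gradient of each of these terms is bounded in $H^m_{co}$. Away from the boundary, $\nabla\Gamma$ is controlled by $\|\Gamma\|_{m+1}$. We conclude that $\|\nabla G\|_m\leq C$.
\end{proof}

\section{Passage to the limit and end of proofs}

The estimates of the previous section show that $Q$ cannot grow quickly.

\begin{lemma}\label{lem:persist}
For all $K$ and $T$ there exists $\tau>0$, independent of $\eta$ and $\delta$, with the following property. If $0\leq t_0\leq T$ and the approximate solution exists on $[0,t_0]$ with $Q\leq K$, then it exists on $[0,t_0+\tau]$ with $Q\leq K+1$.
\end{lemma}

\begin{proof}
Consider an interval $[0,T']\subset[0,T+1]$ on which $Q\leq K+1$. By Proposition \ref{prop:apriori},
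\begin{equation*}
\|u(t)-u(s)\|+\|B(t)-B(s)\|\leq C|t-s|^{3/4}.
\end{equation*}
We apply Lemma \ref{lem:comp} at the times $t$ and $s$, with $h=-\dt u-\theta f_0$, and obtain $|Q(t)-Q(s)|\leq C|t-s|^{3/32}$. By Lemmas \ref{lem:max} and \ref{lem:local}, the solution can be continued as long as $Q\leq K+1$. It suffices to take $\tau<1$ such that $C\tau^{3/32}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The number $Q(0)$ depends only on the data. Lemma \ref{lem:persist} with $t_0=0$ provides $T>0$ such that all the approximate solutions exist on $[0,T]$ and satisfy the bounds of Proposition \ref{prop:apriori}.

Fix $\eta$ and let $\delta\to0$. The approximate solutions are bounded in $L^\infty$, hence in the class of strong solutions by Lemma \ref{lem:local}. The forces tend to zero in $L^2(0,T;L^2)$, so the $L^2$ energy estimate for the difference of two solutions shows that they converge in $C([0,T];L^2)$. The limit is a strong solution of the unforced problem on $[0,T]$, so it is $(u^\eta,B^\eta)$. The bounds pass to the limit by weak lower semicontinuity.
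\end{proof}

Letting both parameters tend to zero produces a solution of the limit problem.

\begin{lemma}\label{lem:compact}
Suppose that a sequence of approximate solutions, with $\eta\to0$ and $\delta\to0$, satisfies $Q\leq K$ on $[0,T]$. Then the non-resistive problem has a regular solution on $[0,T]$ with data $(u_0,B_0)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:apriori}, the pairs $(u,B)$ are equicontinuous in time with values in $L^2$. The velocity is bounded in $H^1(\Om)$, and $B$ is bounded in $L^\infty$ and in $H^1_{loc}(\R^3\setminus\bd)$. Along a subsequence, $u\to\ub$ in $C([0,T];L^2(\Om))$ and $B\to\Bb$ in $C([0,T];L^2_{loc}(\R^3))$. The limit satisfies \eqref{class} and the constraints on the divergence and the curl.

Moreover, $S(u,B)\to S(\ub,\Bb)$ in $L^2$. The fields $N(u,B)$ are bounded in $L^2$ and converge to $N(\ub,\Bb)$ in the sense of distributions away from $\bd$, hence weakly in $L^2$. Finally, $\eta\curl B$ and the forces tend to zero in $L^2(0,T;L^2)$. We can therefore pass to the limit in \eqref{wu}--\eqref{wB}.
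\end{proof}

Next we compare an approximate solution with a regular solution. The jump of $\Bb$ is removed by a boundary corrector.

\begin{lemma}\label{lem:rel}
Let $(\ub,\Bb)$ be a regular solution on $[0,T]$ with data $(u_0,B_0)$, and let $(u,B)$ be an approximate solution satisfying \eqref{hyp}. Then
\begin{multline*}
\sup_{[0,T']}\bigl(\|u-\ub\|^2+\|B-\Bb\|^2\bigr)+\int_0^{T'}\bigl(\|\Lambda(u-\ub)\|^2+\eta\|\curl B\|^2\bigr)\,dt\\
\leq C(\sqrt\eta+\delta),
\end{multline*}
with $C$ independent of $\eta$, $\delta$ and $T'$.
\end{lemma}

\begin{proof}
Define
\begin{equation*}
b=\chi(\rho/\sqrt\eta)\,(\Bb\circ\sigma-\Bb)\quad\text{in }\Om,\qquad b=0\quad\text{in }\Om',\qquad\psi=\Bb+b .
\end{equation*}
The field $b$ is supported in the strip $\{|\rho|\leq r\sqrt\eta\}$, and $|b|_1\leq C$. The induction equation shows that $\dt\Bb$ is bounded in $\Om$. By Lemma \ref{lem:calc} e), it belongs to $L^4(0,T;L^\infty(\Om'))$. Hence
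\begin{equation*}
\sup_{[0,T]}\|b\|_1^2+\int_0^T\|\dt b\|^2\leq C\sqrt\eta .
\end{equation*}

In the part of $\Om$ where $|\rho|\leq r\sqrt\eta/2$, the field $\psi$ equals $\Bb\circ\sigma$, which is Lipschitz. In the rest of $\Om$ we have $|\nabla\psi|\leq C|\psi|_1/|\rho|\leq C/|\rho|$. So $\psi$ has no jump across $\bd$, it belongs to $W\cap H^1(\R^3)$, and
\begin{equation*}
\|\curl\psi\|^2\leq C\eta^{-1/2}.
\end{equation*}

Let $w=u-\ub$ and $e=B-\psi\in W$, so that $B-\Bb=e+b$. We subtract the two magnetic equations and test with $e$:
\begin{equation*}
\frac12\frac d{dt}\|e\|^2+\eta(\curl B,\curl B-\curl\psi)=\bigl(N(u,e)+N(u,b)+N(w,\Bb)-\dt b-\theta g_0,\,e\bigr).
\end{equation*}
An integration by parts gives $|(N(u,e),e)|\leq C\|e\|^2$. By Lemma \ref{lem:calc} d),
\begin{equation*}
\|N(u,b)\|\leq C|\Lambda u|_0\|b\|_1,\qquad\|N(w,\Bb)\|\leq C|\Bb|_1\|\Lambda w\| .
\end{equation*}
Therefore
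\begin{equation*}
\frac d{dt}\|e\|^2+\eta\|\curl B\|^2\leq C\sqrt\eta+C\|e\|\bigl(\|e\|+\|\Lambda w\|+\|b\|_1+\|\dt b\|+\theta\bigr).
\end{equation*}
Similarly, we subtract the momentum equations and test with $w$:
\begin{equation*}
\frac12\frac d{dt}\|w\|^2+a(w,w)\leq C\bigl(\|w\|+\|e\|+\|b\|\bigr)\|\Lambda w\|+C\theta\|w\| .
\end{equation*}
We add the two inequalities and absorb the terms in $\|\Lambda w\|$ by Korn's inequality. Since $w(0)=0$ and $e(0)=-b(0)$, the Gronwall lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Lemmas \ref{lem:persist} and \ref{lem:compact} give a regular solution on a short time interval. Now let $(\ub,\Bb)$ be any regular solution on any interval $[0,T]$ with data $(u_0,B_0)$. Let $\Gb$ and $\overline Q$ be the associated quantities, and set $K=1+\sup_{[0,T]}\overline Q$.

For an approximate solution, let $T'$ be the largest time in $[0,T]$ such that $Q\leq K$ on $[0,T']$. It is well defined by Lemma \ref{lem:persist}. The equation \eqref{wu} for $\ub$ has the form required in Lemma \ref{lem:comp} for almost every $t$, and then for every $t$ by weak continuity. Proposition \ref{prop:apriori} and Lemmas \ref{lem:comp} and \ref{lem:rel} give
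\begin{equation}\label{unif}
|G-\Gb|_{1,\Om}+|B-\Bb|_{1,\Om'}\leq C(\sqrt\eta+\delta)^{1/16}\qquad\text{on }[0,T'].
\end{equation}
If $\eta$ and $\delta$ are small enough, then $Q\leq K-1/2$ on $[0,T']$, and so $T'=T$.

We let $\delta\to0$ as in the proof of Theorem \ref{thm:uniform}. For small $\eta$, we find that $(u^\eta,B^\eta)$ exists on $[0,T]$ and satisfies the uniform bounds, as well as \eqref{rate} and \eqref{unif} with $\delta=0$. In particular, every regular solution is the limit of $(u^\eta,B^\eta)$. Regular solutions are therefore unique, and the maximal time $T^*$ is well defined.

Suppose finally that $T^*<\infty$ and that $(\ub,\nabla\ub,\Bb)$ is bounded in $W^{1,\infty}_{co}$ on $[0,T^*)$. Then the constant $K$ above can be chosen independent of $T<T^*$. Let $\tau$ be given by Lemma \ref{lem:persist} for $K$ and $T^*$, and choose $T<T^*$ with $T+\tau>T^*$. For small $\eta$ and $\delta$ we have $Q\leq K$ on $[0,T]$, hence $Q\leq K+1$ on $[0,T+\tau]$. By Lemma \ref{lem:compact} there is a regular solution on $[0,T+\tau]$, which contradicts the definition of $T^*$.
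\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sheet}]
Fix $T<T^*$. By \eqref{unif}, $\Gb=(\ub,\overline\Gamma)$ is a uniform limit of smooth functions on $[0,T]\times\overline\Om$, so it is continuous. For the same reason $\Bb|_{\Om'}$ is continuous up to the boundary.

The velocity $\ub$ is Lipschitz and tangent to $\bd$, so its flow $X(t,\cdot)$ is a homeomorphism of $\overline\Om$. By \eqref{gammaid}, for $x\in\Om$ the function $z(t)=\Bb(t,X(t,x))$ solves
\begin{equation}\label{ode}
z'=\overline\Gamma z-(z\cdot n)^2z_{tan},\qquad z(0)=B_0(x),
\end{equation}
where the coefficients are evaluated at $(t,X(t,x))$. These coefficients are continuous for $x\in\overline\Om$, and the solutions remain bounded thanks to the sign of the cubic term. Hence $z$ depends continuously on $x\in\overline\Om$. This proves the continuity of $\Bb|_\Om$, and then that of $\nabla\ub$. Since $\dive\Bb=0$ in $\R^3$, the normal component $\Bb\cdot n$ has no jump, and $j$ is tangent to $\bd$.

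\subsection*{Proof of a)}
For any pair $(u,B)$ we have on $\bd$
\begin{equation}\label{stress}
(\Gamma+\Gamma^t)n=2D(u)n+(B^{int}\cdot n)B^{int}_{tan}.
\end{equation}
The approximate solutions satisfy \eqref{navier} and $B^{int}=B^{ext}$. Consequently,
\begin{equation*}
[(\Gamma+\Gamma^t)n+\beta u]_{tan}=(B^{ext}\cdot n)B^{ext}_{tan}.
\end{equation*}
By \eqref{unif}, both sides converge uniformly, so $(\ub,\Bb)$ satisfies the same relation. Applying \eqref{stress} to $(\ub,\Bb)$ gives \eqref{effective}.

\subsection*{Proof of b)}
For $x\in\bd$ and $0<s<r$, let $x_s=x-sn(x)$. We write
\begin{multline*}
j(x)=(\Bb^{ext}-B^\eta)(x)+\bigl(B^\eta(x)-B^\eta(x_s)\bigr)\\
+(B^\eta-\Bb)(x_s)+\bigl(\Bb(x_s)-\Bb^{int}(x)\bigr).
\end{multline*}
The first term on the right tends to zero uniformly as $\eta\to0$, and the last one as $s\to0$. The square of the $L^2(\bd)$ norm of the second term is at most $Cs\|\nabla B^\eta\|^2=Cs\|\curl B^\eta\|^2$. We take squares, integrate over $[0,T]\times\bd$, and average over $0<s<\ell\sqrt\eta$. For each fixed $\ell>0$, this gives as $\eta\to0$
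\begin{equation*}
\int_0^T\!\!\int_\bd|j|^2\leq o(1)+C\ell\sqrt\eta\int_0^T\|\curl B^\eta\|^2+\frac C{\ell\sqrt\eta}\int_0^T\|B^\eta-\Bb\|^2_{L^2(\Om)},
\end{equation*}
with $C$ independent of $\ell$. By \eqref{rate}, the last two terms are at most $C\ell$ and $C/\ell$. Choosing $\ell$ small gives the first lower bound, and choosing $\ell$ large gives the second.

\subsection*{Proof of c)}
The field $\Bb(t)$ is a limit of elements of $W$, so it belongs to $\cH$, and $\dt\Bb=\Pi N(\ub,\Bb)$. By \eqref{class} and interpolation, $\Lambda\ub$, $\Bb$ and $N(\ub,\Bb)$ are continuous in time with values in every $H^m_{co}$. Proposition \ref{prop:res} and Lemma \ref{lem:calc} e) then show that $\Bb\in C^1([0,T];H^m(\Om'))$ for all $m$.

Let $h=\Pi N(u_0,B_0)$. This field is divergence free in $\R^3$ and curl free in $\Om'$. It equals $\curl(u_0\times B_0)$ in $\Om$, because $\cH$ contains all $L^2$ fields supported in $\overline\Om$. For $x\in\bd$, the derivative of $\Bb^{ext}(t,X(t,x))$ at $t=0$ is $h^{ext}+u_0\cdot\nabla B_0$. By \eqref{ode}, that of $\Bb^{int}(t,X(t,x))$ is $B_0\cdot\nabla u_0$. Since $j=0$ at $t=0$, we obtain
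\begin{equation}\label{jump}
j(t,X(t,x))=t\bigl(h^{ext}-\curl(u_0\times B_0)\bigr)(x)+o(t).
\end{equation}

In the no-slip case, $X(t,x)=x$ on $\bd$. An integration by parts gives
\begin{equation*}
(N(u_0,B_0),\varphi)=\int_\Om\curl(u_0\times B_0)\cdot\varphi\qquad\text{for }\varphi\in W,
\end{equation*}
so $h=0$ in $\Om'$. Since $\curl(u_0\times B_0)=(B_0\cdot n)\partial_nu_0$ on $\bd$, the first assertion follows.

In the slip case, let $\Om$ be the unit ball and take
\begin{equation*}
u_0=\omega\,e_3\times x,\qquad B_0=\curl(\mu\,e_3\times x).
\end{equation*}
Here $\mu$ is smooth, radial and equal to $|x|^{-3}$ for $|x|\geq1/2$, while $\omega$ is smooth, axisymmetric and equal to $x_3|x|^{-1-\beta}$ near the unit sphere. On the sphere,
\begin{equation*}
2D(u_0)n+\beta u_0=(\partial_n\omega+\beta\omega)\,e_3\times x=0 .
\end{equation*}
For $|x|\geq1/2$, the field $B_0$ is the dipole $3x_3x/|x|^5-e_3/|x|^3$. So the data are admissible. By axisymmetry, $\curl(u_0\times B_0)=(B_0\cdot\nabla\omega)\,e_3\times x$, which is tangent to the sphere. In the exterior of the ball, $h$ is then square integrable, curl free, divergence free and tangent to the boundary, and hence zero.

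On the sphere, $B_0\cdot n=2x_3$ and $B_0\cdot\nabla\omega=(1-2\beta)x_3^2-1$. Thus \eqref{jump} gives
\begin{equation*}
\bigl((\Bb\cdot n)j\bigr)(t,X(t,x))=2t\,x_3\bigl(1-(1-2\beta)x_3^2\bigr)\,e_3\times x+o(t).
\end{equation*}
The leading term does not vanish when $0<|x_3|<1$. By a), the limit velocity does not satisfy \eqref{navier} for small $t>0$.
\end{proof}

\section{A concluding remark}

The proof of Theorem \ref{thm:sheet} a) explains why the Navier condition is lost. What converges uniformly up to the wall is the tangential part of the total stress, viscous plus magnetic. Across the layer, the viscous stress therefore changes by the amount needed to balance the Lorentz force. This does not affect \eqref{noslip}, but it does affect any boundary condition that prescribes the stress, including the stress-free condition $\beta=0$.

The viscosity is essential in our argument, since it keeps the velocity Lipschitz across the layer. Our constants are not uniform as the viscosity tends to zero, and we make no claim about that regime. In particular, the limit $\eta\to0$ for an inviscid fluid with a strong magnetic layer, raised in \cite[Remark 2.4]{WX}, is not covered. Note also that the lower bounds of Theorem \ref{thm:sheet} concern the magnetic field and the Ohmic dissipation. We have not determined the optimal rate for the velocity.

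\end{document}
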